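\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{asser}{Assertion}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Efimov's Theorem for Surfaces with Negatively Curved Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'alvez, Mart\'{\i}nez and Teruel showed that a complete surface in $\R^3$ with compact boundary and negative Gauss curvature $K$ has finite total curvature if $1/\sqrt{-K}$ varies at most linearly. We give a short proof which does not rely on Efimov's lemmas, and therefore includes a proof of Efimov's theorem. Only the linear growth of $1/\sqrt{-K}$ is needed. We also recover their result that a complete surface with $K\leq \mathrm{const}<0$ outside a compact set is proper, has finite area, and has ends asymptotic to half-lines.
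\end{abstract}

\section{Introduction}

Hilbert \cite{H} showed in 1901 that $\R^3$ contains no complete surface of constant negative curvature. Some sixty years later Efimov \cite{E} reached the same conclusion for ${\cal C}^2$-surfaces with $K\leq \mathrm{const}<0$, and afterwards for surfaces whose negative curvature changes slowly \cite{E1,E2}. His argument is elementary but long: the standard exposition, by Klotz Milnor \cite{KM}, is a paper of seventy pages. Later developments are surveyed in \cite{Al}.

The pseudosphere shows that such surfaces do exist once a compact boundary is allowed. G\'alvez, Mart\'{\i}nez and Teruel \cite[Theorem 3]{GMT} found what remains true in that case (see Theorem \ref{main}):
\begin{quote}
{\sl If a complete ${\cal C}^2$-surface in $\R^3$ has compact boundary and $K<0$, and the variation of $1/\sqrt{-K}$ admits a linear estimate, then its total curvature is finite.}
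\end{quote}
From this they deduced (see Theorem \ref{ends}):
\begin{quote}
{\sl If $K\leq \mathrm{const}<0$ outside a compact part of a complete ${\cal C}^2$-surface in $\R^3$, then the area is finite, the immersion is proper and each end approaches a half-line.}
\end{quote}
For $K\leq \mathrm{const}<0$, the first statement was obtained independently by Mendon\c{c}a \cite{M}.

Both \cite{GMT} and \cite{M} quote the hard part of Efimov's work, namely that the spherical image has no concave boundary point. They then bound the area of the spherical image by constructing families of domains in the sphere. The aim of this paper is to replace both stages by short arguments.

The first stage becomes an a priori estimate for a function $u$ on a compact planar domain (Lemma \ref{estimate}). A bound on the Hessian determinant gives, for each direction, curves along which the derivative of $u$ in that direction varies little. What one needs is a single curve along which the whole gradient varies little. Our main observation is that a shortest path for the metric induced by $\nabla u$ provides it, because it minimizes the variation of \emph{all} directional derivatives at once (Lemma \ref{short}). In the second stage, we join every point outside a collar of the boundary to one of \emph{finitely many} points by a minimizing geodesic of the third fundamental form. This bounds the multiplicity of the Gauss map. That bound gives finite total curvature, and also the unboundedness of the ends, which is quoted from the literature in \cite{GMT}.

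Several ideas are borrowed. The plan of proving convexity of the spherical image through a planar gradient map on a concave domain is Efimov's, as is the use of an area bound there, and the curves given by Lemma \ref{field} are a substitute for his chains; see \cite{E,KM}. For polygonal domains, the principle behind Lemma \ref{short} is known in computational geometry; see Hershberger and Snoeyink \cite{HS}. Lemma \ref{hopf} combines the straightening of paths used in \cite{KM,GMT} with the usual proof of the Hopf--Rinow theorem. The convex hull argument that ends the proof of Theorem \ref{ends} comes from \cite{GMT}.

Apart from textbook facts, the only result we quote is Huber's theorem. It serves to deduce finite topology and parabolicity after the total curvature has been shown to be finite.

\section{Total curvature of negatively curved ends}

All surfaces are connected. We write $S$ for a surface whose boundary $\partial S$ is compact, possibly empty, and $\Sigma$ for a surface without boundary. An immersion $\psi$ is complete if its induced distance $d_\psi$ is complete. Closed bounded sets are then compact.

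\begin{defi}
Let $\psi$ be a ${\cal C}^2$-immersion in $\R^3$ with $K<0$, and put $\kappa=1/\sqrt{-K}$. We say that $\kappa$ has {\sl linear growth} if there are a point $o$ and a constant $\Lambda$ such that
\begin{equation}\label{growth}
\kappa(p)\leq \Lambda\,(1+d_\psi(p,o))\qquad\text{for all } p.
\end{equation}
\end{defi}

\begin{remark}
The hypothesis in \cite{GMT} is that $|\kappa(p)-\kappa(q)|\leq \epsilon_1d_\psi(p,q)+\epsilon_2$ for all $p,q$. Taking $q=o$ gives \eqref{growth}. Thus the next three statements contain Theorems 3, 4 and 5 of \cite{GMT}.
\end{remark}

\begin{teo}\label{main}
Let $\psi:S\longrightarrow\R^3$ be a complete ${\cal C}^2$-immersion with $K<0$. If $\kappa$ has linear growth, then
$$\int_S|K|\,dA<\infty .$$
Consequently $S$ has finite topology and is parabolic.
\end{teo}

\begin{teo}\label{outside}
The same conclusions hold for a complete ${\cal C}^2$-immersion $\psi:\Sigma\longrightarrow\R^3$ which satisfies $K<0$ and \eqref{growth} outside a compact set.
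\end{teo}

\begin{teo}\label{ends}
Suppose that a complete ${\cal C}^2$-immersion $\psi:\Sigma\longrightarrow\R^3$ satisfies $K\leq-\epsilon<0$ outside a compact set. Then $\Sigma$ has finite topology and finite area, $\psi$ is proper, and every end is asymptotic to a half-line.
\end{teo}

\subsection{The planar lemmas}

Let $\Omega\subset\R^2$ be a compact region bounded by a piecewise smooth Jordan curve without cusps, and let $F$ be a smooth local diffeomorphism from a neighborhood of $\Omega$ into $\R^2$. We give $\Omega$ the flat metric $g^\star$ induced by $F$, so that the length of a path $\gamma$ is the Euclidean length of $F\circ\gamma$. Let $d^\star$ be the distance defined by paths in $\Omega$. It induces the usual topology, and by compactness any two points are joined by a shortest path.

For a function $P$ on $\Omega$, we write $\Var_\gamma P$ for the total variation of $P\circ\gamma$.

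\begin{lem}\label{short}
Let $\gamma$ be a shortest path from $a$ to $b$, and let $P=\langle F,w\rangle$, where $w$ is any unit vector. Then every path $\alpha$ in $\Omega$ from $a$ to $b$ satisfies
$$\Var_\gamma P\leq\Var_\alpha P .$$
\end{lem}

\begin{proof}
Parametrize $\gamma$ by arc length. By Banach's formula, the total variation of a continuous function $f$ on a compact interval is $\int_\R\#f^{-1}(c)\,dc$. So it suffices to show that, for almost every $c$, the path $\alpha$ meets $\{P=c\}$ at least as often as $\gamma$ does.

We discard the values of $P$ at $a$, at $b$ and at the corners of $\Omega$, the critical values of $P|_{\partial\Omega}$, and the values of $P\circ\gamma$ at its local extrema, strict or not. The last set is countable, since each of its elements is the maximum or minimum over an interval with rational endpoints. By Sard's theorem we have discarded a null set.

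For any other $c$, the set $\{P=c\}$ is a compact one-dimensional manifold transverse to $\partial\Omega$. Let $J$ be one of its components. Since $F$ immerses $J$ in a straight line, $J$ is an arc and is mapped one-to-one onto a segment. Its endpoints lie on $\partial\Omega$, so $\Omega\setminus J$ has two components. Near $J$ we have $P>c$ in one of them and $P<c$ in the other.

The path $\gamma$ meets $J$ at most once. Indeed, a piece of $\gamma$ between two points of $J$ is no longer than the corresponding piece of $J$. Hence $F$ would map it onto a segment, and $P\circ\gamma$ would equal $c$ on an interval, which we have excluded. If $\gamma$ meets $J$ exactly once, it passes from one component of $\Omega\setminus J$ to the other, because $c$ is not a local extreme value. Then $J$ separates $a$ from $b$, and $\alpha$ meets $J$ too.
\end{proof}

From now on $F=\nabla u$, where $u$ is smooth near $\Omega$ and, for some constant $k>0$,
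\begin{equation}\label{det}
-k^2<\det\nabla^2u<0 .
\end{equation}

\begin{lem}\label{field}
For each orthonormal basis $\{w,e\}$ of $\R^2$ there is a smooth vector field $V$ near $\Omega$ such that $\langle V,e\rangle=1$ and $|dP(V)|<k$, where $P=\langle F,w\rangle$.
\end{lem}

\begin{proof}
Take coordinates with $w=\partial_x$ and $e=\partial_y$, and put $V=\partial_y+\lambda\partial_x$. We need a smooth function $\lambda$ with
$$|u_{xy}+\lambda u_{xx}|<k .$$
At each point some number $\lambda$ satisfies this inequality. That is clear if $u_{xx}\neq0$, while if $u_{xx}=0$ then $u_{xy}^2=-\det\nabla^2u<k^2$. The same number works nearby, and the condition is convex in $\lambda$. A partition of unity gives the function.
\end{proof}

The following estimate takes the place of Efimov's main lemma.

\begin{lem}\label{estimate}
Assume \eqref{det}. Suppose that $\Omega\subset\{|z|\geq s\}$, $s>0$, and that $\partial\Omega$ consists of an arc of the circle $|z|=s$ and another compact arc $\Gamma$. Put
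$$\rho=d^\star(\cdot,\Gamma),\qquad m(t)=\max\{\rho(z):\ z\in\Omega,\ |z|\geq(1+t)s\}.$$
If $0<h\leq1/2$ and $\Omega$ meets $\{|z|\geq(1+h)s\}$, then
$$\max_\Omega\rho\leq m(h)+60\,k\,s\,h^{1/4}.$$
\end{lem}

\begin{proof}
Replacing $u$ by $s^{-2}u(sz)$, we may assume $s=1$. We shall prove that
\begin{equation}\label{dyadic}
\delta:=m(t)-m(2t)\leq10\,k\,t^{1/4}\qquad\text{for }0<t\leq h/2 .
\end{equation}
The lemma follows by summing over $t=h/2,h/4,\dots$, because $m(t)\to\max\rho$ as $t\to0$ and $\sum_{j\geq1}2^{-j/4}<6$.

Suppose $\delta>0$, and let $z_0$ realize the maximum $m(t)$. Then $z_0$ is interior to $\Omega$ and $1+t\leq|z_0|<1+2t\leq3/2$. The two tangents from $z_0$ to the unit circle touch it at points $e_1,e_2$ with $\langle z_0,e_i\rangle=1$. The angle $\theta$ between $e_1$ and $e_2$ satisfies
$$\sin\theta=\frac{2\sqrt{|z_0|^2-1}}{|z_0|^2}\geq\sqrt t .$$
Let $w_i$ be a unit vector orthogonal to $e_i$, and put $P_i=\langle F,w_i\rangle$. Writing a vector $\xi$ in the basis $e_1,e_2$ gives $|\xi|\sin\theta\leq|\langle\xi,w_1\rangle|+|\langle\xi,w_2\rangle|$. Therefore every path $\gamma$ in $\Omega$ satisfies
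\begin{equation}\label{length}
\sqrt t\ \mathrm{length}_{g^\star}(\gamma)\leq\Var_\gamma P_1+\Var_\gamma P_2 .
\end{equation}
Now fix $r$ with $m(2t)<r<m(t)$. Let $\ell(r)$ be the length of $\{\rho=r\}$, that is, its one-dimensional Hausdorff measure for $d^\star$.

\medskip
\noindent{\sc Step I: two paths from $z_0$ to the level $r$.}
Let $\alpha_i$ be the integral curve, starting at $z_0$, of the field that Lemma \ref{field} gives for $\{w_i,e_i\}$. Then
$$|\alpha_i(\tau)|\geq\langle\alpha_i(\tau),e_i\rangle=1+\tau .$$
So $\alpha_i$ never touches the unit circle, and by time $2t$ it reaches $\Gamma$ or $\{|z|\geq1+2t\}$ without having left $\Omega$. On both sets $\rho\leq m(2t)<r$. We stop $\alpha_i$ at its first point $a_i$ with $\rho(a_i)=r$. Then
\begin{equation}\label{var}
\Var_{\alpha_i}P_i\leq2kt,\qquad i=1,2 .
\end{equation}

\noindent{\sc Step II: $d^\star(a_1,a_2)\leq\ell(r)$.}
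Let $W$ be the component of $\{\rho>r\}$ containing $z_0$. The set $\{\rho\leq r\}$ is connected, because it contains $\Gamma$ and a shortest path from each of its points to $\Gamma$. It meets the closure of every component of $\{\rho>r\}$, so $\Omega\setminus W$ is connected as well.

A closed disc is unicoherent: two closed connected sets which cover it have connected intersection. Hence $Z=\overline W\cap(\Omega\setminus W)$ is connected. It lies in $\{\rho=r\}$ and contains $a_1$ and $a_2$. The image of $Z$ under the $1$-Lipschitz function $d^\star(a_1,\cdot)$ thus contains $[0,d^\star(a_1,a_2)]$, which proves the inequality.

\medskip
\noindent{\sc Step III: length and area.}
Let $\gamma$ be a shortest path from $z_0$ to $a_1$. Its length is at least $m(t)-r$. We apply Lemma \ref{short} twice. For $P_1$ we compare $\gamma$ with $\alpha_1$. For $P_2$ we compare it with $\alpha_2$ followed by a shortest path from $a_2$ to $a_1$. By \eqref{length}, \eqref{var} and Step II,
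\begin{equation}\label{key}
\sqrt t\,(m(t)-r)\leq4kt+\ell(r).
\end{equation}
The set $\{\rho>m(2t)\}$ lies in the annulus $1\leq|z|\leq1+2t$, whose Euclidean area is $4\pi t(1+t)<16t$. By \eqref{det}, the $g^\star$-area of this set is at most $16k^2t$. Since $\rho$ is $1$-Lipschitz, the coarea formula gives
$$\int_{m(2t)}^{m(t)}\ell(r)\,dr\leq16k^2t .$$
(The curve $\partial\Omega$ has finite length, so it contributes to $\ell(r)$ for at most countably many $r$.) Integrating \eqref{key} in $r$, we obtain
$$\tfrac12\sqrt t\,\delta^2\leq4kt\delta+16k^2t .$$
As $t\leq1/4$, the number $x=\delta/(kt^{1/4})$ satisfies $x^2\leq8t^{1/4}x+32\leq6x+32$. Hence $x<10$, which is \eqref{dyadic}.
\end{proof}

\subsection{Two results on the spherical image}\label{spherical}

In this subsection $\psi$ is as in Theorem \ref{main}. We assume in addition that $\psi$ is smooth, $S$ is oriented and $\partial S\neq\emptyset$. Since $K<0$, the Gauss map $N:S\longrightarrow\S^2$ is a local isometry for the third fundamental form $III$. Lengths and geodesics in $S$ will refer to $III$, and $d_N$ is the corresponding distance. This distance need not be complete.

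Given $p\in S$ and $0<r\leq\min\{\pi/4,d_N(p,\partial S)\}$, let $U_p$ be the set of points $\nu\in\S^2$, at distance less than $r$ from $N(p)$, such that the shortest arc from $N(p)$ to $\nu$ lifts through $N$ to a path starting at $p$. The lift is a geodesic which misses $\partial S$, and we call its endpoint $\sigma_p(\nu)$. Thus $\sigma_p$ is the exponential map at $p$, read on the sphere. In particular, $U_p$ is open and star-shaped about $N(p)$, and $\sigma_p$ is a smooth open map with $N\circ\sigma_p=\mathrm{id}$.

\begin{lem}\label{convex}
The set $U_p$ is convex.
\end{lem}

\begin{proof}
Assume $N(p)=(0,0,1)$ and parametrize the upper hemisphere by $z\mapsto(z,1)/\sqrt{1+|z|^2}$, $z\in\R^2$. Great circles become straight lines, and $U_p$ becomes an open subset $U$ of the disc $|z|<\tan r\leq 1$, star-shaped about $0$.

On $U$ put $X=\psi\circ\sigma_p$ and $u(z)=\langle X(z),(z,1)\rangle$. From $\langle dX,(z,1)\rangle=0$ we get $F:=\nabla u=(X_1,X_2)$ and $dX_3=-\langle z,dF\rangle$. Moreover, $dX_1\wedge dX_2=N_3\,dA$, while the Euclidean area form of the $z$-plane is $N_3^{-3}K\,dA$. Hence
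\begin{equation}\label{legendre}
|dX|\leq\sqrt2\,|dF|,\qquad\det\nabla^2u=-\frac{\kappa^2}{(1+|z|^2)^2}.
\end{equation}

Suppose that $a,b\in U$ and that some $z'\in[a,b]$ is not in $U$. Since $U$ is star-shaped, $a$ and $b$ are linearly independent. After multiplying both by a number slightly larger than $1$, we may assume that $z'$ is interior to the triangle $T$ with vertices $0,a,b$. The sides $[0,a]$ and $[0,b]$ still lie in $U$. Going far enough from $z'$ in the direction of the outer normal of the side $[a,b]$, we find a point $\zeta$ which is closer to both $a$ and $b$ than to $z'$.

Let $z_*$ be a point of the compact set $T\setminus U$ farthest from $\zeta$, and put $s_*=|z_*-\zeta|$. The open disc $|z-\zeta|<s_*$ contains $[a,b]$. Also $|\zeta|>s_*$, for otherwise that disc would contain $T\setminus\{0\}$, and hence $z_*$. So, for $s_*\leq s<|\zeta|$, each segment from $0$ to a point of $[a,b]$ meets the circle $|z-\zeta|=s$ exactly once, and transversally. It follows that the sets
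$$\Omega_s=T\cap\{|z-\zeta|\geq s\},\qquad s_*<s<|\zeta|,$$
are regions as in Lemma \ref{estimate}, with center $\zeta$ and with $\Gamma\subset[0,a]\cup[0,b]$. They are contained in $U$, and their union contains the half-open segment $[0,z_*)$.

Let $\rho_s$ be the function $\rho$ of $\Omega_s$, and let $R(s)<\infty$ be its maximum. Since $\sigma_p([0,a]\cup[0,b])$ is compact, \eqref{legendre} gives a constant $c_0$, independent of $s$, such that
\begin{equation}\label{bounded}
d_\psi(\sigma_p(z),o)\leq c_0+\sqrt2\,R(s),\qquad z\in\Omega_s .
\end{equation}
By \eqref{growth} and \eqref{legendre}, condition \eqref{det} then holds on $\Omega_s$ with $k=c_1(1+R(s))$, where $c_1$ is independent of $s$.

Fix $s_1\in(s_*,|\zeta|)$ so close to $s_*$ that $h_1=s_1/s_*-1$ satisfies $h_1\leq1/2$ and $60\,c_1s_1h_1^{1/4}\leq1/2$. For $s_*<s<s_1$ we have $\rho_s\leq\rho_{s_1}$ on $\Omega_{s_1}$, because both the region and the arc $\Gamma$ grow as $s$ decreases. Lemma \ref{estimate}, with $h=s_1/s-1$, gives
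$$R(s)\leq R(s_1)+\tfrac12(1+R(s)),\qquad\text{that is,}\qquad R(s)\leq2R(s_1)+1 .$$
By \eqref{bounded} and the completeness of $\psi$, the geodesic $\sigma_p([0,z_*))$ stays in a compact subset of $S$. Having finite length, it converges to a point of $S$. Thus the closed segment $[0,z_*]$ lifts, which contradicts $z_*\notin U$.
\end{proof}

\begin{lem}\label{hopf}
If $d_N(p,q)<d_N(p,\partial S)$, then $p$ and $q$ are joined by a minimizing geodesic in $S\setminus\partial S$.
\end{lem}

\begin{proof}
Put $L=d_N(p,q)$ and fix $0<r\leq\pi/4$ with $L+2r\leq d_N(p,\partial S)$. With this radius, $U_x$ is defined and convex whenever $d_N(p,x)\leq L+r$. We first show that
\begin{equation}\label{visible}
d_N(p,x)\leq L,\quad d_N(x,y)<r\quad\Longrightarrow\quad y\in\sigma_x(U_x).
\end{equation}
Take a path of length less than $r$ from $x$ to $y$, and suppose it has a first point $y'$ outside the open set $\sigma_x(U_x)$. Let $x'$ be an earlier point of the path, so close to $y'$ that a geodesic of length less than $r$ joins them. Reversing the geodesic from $x$ to $x'$, we see that both $x$ and $y'$ lie in $\sigma_{x'}(U_{x'})$. By convexity, $\sigma_{x'}$ lifts the shortest arc from $N(x)$ to $N(y')$ to a path from $x$ to $y'$. That arc has length less than $r$, so $y'\in\sigma_x(U_x)$, a contradiction.

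This proves \eqref{visible}. The resulting geodesic from $x$ to $y$ is minimizing, because its image in $\S^2$ is.

Now let $x$ satisfy $d_N(p,x)+d_N(x,q)=L$ and $d_N(x,q)\geq r$. On almost shortest paths from $x$ to $q$, choose points $y_n$ with
$$d_N(x,y_n)=2r/3,\qquad d_N(y_n,q)\longrightarrow d_N(x,q)-2r/3 .$$
By \eqref{visible}, $y_n\in\sigma_x(U_x)$, and we may assume $N(y_n)\to\nu\in\overline{U_x}$. Since $U_x$ is open and convex, it contains the midpoint $\mu$ of the arc from $N(x)$ to $\nu$. The point $x_1=\sigma_x(\mu)$ is the limit of the midpoints of the geodesics from $x$ to $y_n$. So it is joined to $x$ by a geodesic of length $r/3$, and
$$d_N(x_1,q)\leq d_N(x,q)-r/3 .$$
In particular $d_N(p,x_1)+d_N(x_1,q)=L$.

Starting at $p$, we repeat this step until the distance to $q$ is less than $r$, and then use \eqref{visible}. We obtain a path of length $L$ from $p$ to $q$. It misses $\partial S$, and so it is a minimizing geodesic.
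\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{outside} and \ref{ends}}

We may always assume that $\psi:S\longrightarrow\R^3$ is smooth. Indeed, $S$ has a compatible smooth structure, and smooth maps are dense in the strong ${\cal C}^2$ topology \cite[Chapter 2]{Hi}. As $K<0$, there is a smooth immersion $\widetilde\psi$ whose metric and curvature satisfy
$$I/2\leq\widetilde I\leq2I,\qquad 2K\leq\widetilde K\leq K/2,$$
and such that $|\widetilde\psi-\psi|\to0$ at infinity. This change affects none of our hypotheses or conclusions, apart from the values of the constants. (Parabolicity, which means that infinity has zero capacity, is a bi-Lipschitz invariant.)

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{growth} survives passing to a covering or removing a small open disc, since distances do not decrease. So we may work under the assumptions of Subsection \ref{spherical}. Choose $\eta>0$ so small that the collar $C_0=\{d_N(\cdot,\partial S)\leq2\eta\}$ is compact.

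\begin{asser}\label{mult}
There is an integer $M$ such that $N$ takes each value at most $M$ times on $S\setminus C_0$.
\end{asser}

To see this, take points $q_1,\dots,q_M$ in the compact set $\{d_N(\cdot,\partial S)=2\eta\}$ whose $\eta$-balls cover it. Let $p\in S\setminus C_0$. Every path from $p$ to $\partial S$ crosses that set, so
$$d_N(p,\partial S)\geq\min_id_N(p,q_i)+\eta .$$
By Lemma \ref{hopf}, a minimizing geodesic in $S\setminus\partial S$ joins some $q_i$ to $p$. Its length is at most $\pi$, because $III$ has curvature $1$ and a geodesic does not minimize past a conjugate point. Unless $N(p)=-N(q_i)$, it is the lift from $q_i$ of the unique shortest arc from $N(q_i)$ to $N(p)$, and then $p$ is determined by $i$ and $N(p)$.

Hence the set of values taken more than $M$ times on $S\setminus C_0$ is contained in $\{-N(q_1),\dots,-N(q_M)\}$. This set is open, as $N$ is a local diffeomorphism, so it is empty. The assertion is proved.

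Since $|K|$ is the Jacobian of $N$, we conclude that
$$\int_S|K|\,dA\leq\int_{C_0}|K|\,dA+4\pi M<\infty .$$

Finally, Huber's theorem \cite{Hu} states that a complete oriented smooth Riemannian surface without boundary and with $\int|K|\,dA<\infty$ is conformally a compact Riemann surface minus finitely many points. We apply it after gluing discs to $\partial S$ and extending the metric over them. It shows that $S$ has finite topology and is parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outside}]
Enclose the given compact set in the interior of a compact subsurface, and remove that interior from $\Sigma$. Finitely many components remain, and Theorem \ref{main} applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
By Theorem \ref{outside}, the topology and the total curvature are finite. So is the area, since $|K|\geq\epsilon$ outside a compact set. It remains to study one end $S\cong\S^1\times[0,\infty)$, on which we may assume that $\psi$ is smooth and $K\leq\mathrm{const}<0$. Lengths and gradients now refer to the induced metric.

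We first show that the end is unbounded. By Assertion \ref{mult}, there is a unit vector $e$ for which the number of points of $S\setminus C_0$ with $N=\pm e$ is finite and as large as possible. Take disjoint compact neighborhoods of these points in $S\setminus C_0$. For every $e'$ near $e$, each of them contains a point with $N=\pm e'$, so $S\setminus C_0$ has no such points elsewhere. Thus, after shrinking the end, $N$ omits a neighborhood of $\{e,-e\}$. The height $f=\langle\psi,e\rangle$ then satisfies $|\nabla f|\geq c>0$. A gradient line starting at distance greater than $L$ from $\partial S$ can be followed for length $L$, and $f$ increases along it by at least $cL$. As $L$ is arbitrary, $f$ is unbounded.

Next, take a smooth proper function $S\longrightarrow[0,\infty)$ with bounded gradient. Since the area is finite, the coarea formula and Sard's theorem give regular levels which diverge and whose lengths tend to $0$. Each of them separates $\partial S$ from infinity, and so contains a circle homotopic to $\partial S$. We obtain successive disjoint circles $\Gamma_n$, going to infinity, whose lengths $\ell_n$ decrease to $0$. Choose $x_n\in\psi(\Gamma_n)$. Let $S_n$ be the part of $S$ beyond $\Gamma_n$, and for $j>n$ let $S_n^j$ be the annulus between $\Gamma_n$ and $\Gamma_j$.

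As $K<0$, no height function has an interior local maximum. So $\psi(S_n^j)$ lies in the convex hull of $\psi(\Gamma_n\cup\Gamma_j)$, and therefore
\begin{equation}\label{hull}
\mathrm{dist}\big(\psi(p),[x_n,x_j]\big)\leq\ell_n,\qquad p\in S_n^j .
\end{equation}
In particular, the sequence $\langle x_n,e\rangle$ is unbounded. Passing to a subsequence, and changing the sign of $e$ if necessary, we may assume that it increases to $+\infty$ and that $x_n/|x_n|\to v$. By \eqref{hull}, $f\geq\langle x_n,e\rangle-\ell_n$ on $S_n$, so $\psi$ is proper.

Letting $j\to\infty$ in \eqref{hull}, we see that $\psi(S_n)$ lies within $\ell_n$ of the half-line $x_n+[0,\infty)v$. Hence the component of $\psi$ orthogonal to $v$ has a limit $x_\infty$ at infinity, and $\langle\psi,v\rangle$ is bounded below. By properness, $\langle\psi,v\rangle\to+\infty$. The end is thus asymptotic to the half-line $x_\infty+[0,\infty)v$.
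\end{proof}

\begin{remark}
Efimov's theorem follows from Theorem \ref{main}. Suppose that a complete ${\cal C}^2$-surface without boundary satisfies $K<0$ and \eqref{growth} everywhere. After smoothing, its universal covering has global polar coordinates with $dA\geq r\,dr\,d\theta$ and $|K|\geq c\,(1+r)^{-2}$ for some $c>0$. Its total curvature is then infinite, a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} V. Alexandrov, {\sl Around Efimov's differential test for homeomorphism}, arXiv:2006.15322.

\bibitem{E} N. V. Efimov, {\sl Generation of singularities on surfaces of negative curvature}, Mat. Sb. {\bf 64(106)} (1964), 286--320.

\bibitem{E1} N. V. Efimov, {\sl Surfaces with a slowly changing negative curvature}, Russian Math. Surveys {\bf 21}:5 (1966), 1--55.

\bibitem{E2} N. V. Efimov, {\sl Differential criteria for homeomorphism of certain mappings with applications to the theory of surfaces}, Mat. Sb. {\bf 76(118)} (1968), 499--512.

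\bibitem{GMT} J. A. G\'alvez, A. Mart\'{\i}nez and J. L. Teruel, {\sl Complete surfaces with ends of non positive curvature}, arXiv:1405.0851.

\bibitem{HS} J. Hershberger and J. Snoeyink, {\sl Computing minimum length paths of a given homotopy class}, Comput. Geom. {\bf 4} (1994), 63--97.

\bibitem{H} D. Hilbert, {\sl \"Uber Fl\"achen von constanter Gaussscher Kr\"ummung}, Trans. Amer. Math. Soc. {\bf 2} (1901), 87--99.

\bibitem{Hi} M. W. Hirsch, {\sl Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Hu} A. Huber, {\sl On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. {\bf 32} (1957), 13--72.

\bibitem{KM} T. Klotz Milnor, {\sl Efimov's theorem about complete immersed surfaces of negative curvature}, Adv. Math. {\bf 8} (1972), 474--543.

\bibitem{M} S. Mendon\c{c}a, {\sl Complete negatively curved immersed ends in $\R^3$}, arXiv:1405.1280.

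\end{thebibliography}
\end{document}
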